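\documentclass[aps,nofootinbib,prd,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Spectral index via baryon counting: Bounds on the Affleck-Dine
Mechanism for an Arbitrary Reheating History}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an explicit upper bound on the charge and particle number of a
homogeneous Affleck-Dine condensate. It holds for every time-dependent
equation of state $w(t)\geq-1$ and to all orders in the $A$-term. For a
superpotential $\phi^{n}$ with $n=4$ or $6$, it is attained up to a constant
by every decelerating history that stays strictly below $w=1-4/n$ until the
field oscillates. Baryon conservation then bounds the number of inflationary
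e-folds without reference to the reheating temperature or to late entropy
production. For D-term inflation at $H=10^{12}$~GeV, with a TeV soft mass, a
Planckian cutoff and non-negative early pressure, we find $n_{s}\geq0.979$
for $n=4$ and $n_{s}\geq0.976$ for $n=6$. No decelerating history gives
enough baryons at $n_{s}=0.965$. We also obtain an isocurvature ceiling on
the number of e-folds, and bounds on the mass of gravitino dark matter from
Q-ball decay.
\end{abstract}

\maketitle

\section{Introduction}

In the Affleck-Dine (AD) mechanism \cite{AD,DRT}, a flat direction of the
Minimal Supersymmetric Standard Model (MSSM) is set into rotation after
inflation, and its charge becomes the baryon asymmetry. The usual yield is
proportional to the reheating temperature $T_{re}$. It assumes that the
universe expands like pressureless matter until reheating and that entropy is
conserved afterwards. These assumptions remain in use in recent work
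\cite{NY}, although observations test neither of them.

For a constant equation of state $w$, the motion of the field is understood.
With a superpotential $\phi^{n}$, it follows a scaling solution if $w<1-4/n$
and oscillates through the origin if $w>1-4/n$ \cite{DRT,LS}. At the critical
value a rescaled energy is conserved, and its sign decides whether the field
crosses the origin \cite{HIKY,ENT}. We know of no corresponding control of the
yield when $w$ is an unknown function of time.

In D-term inflation \cite{Halyo,BD,KMR} the phase of the AD field is light,
and its fluctuations become baryon isocurvature perturbations \cite{EM,KT}.
Kasuya, Kawasaki and Takahashi \cite{KKT} showed that the same happens in most
F-term models. For matter-like reheating they deduced an upper bound on
$T_{re}$. Later analyses include Refs.~\cite{HKKMY,Wu}.

The condensate can also fragment into Q-balls \cite{KS,EMB}, whose decay
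supplies gravitino dark matter, directly or through the next-to-lightest
supersymmetric particle (NSP) \cite{Seto,SK,KKY}. El Bourakadi et
al.~\cite{source} related this scenario to the spectral index $n_{s}$. They
expressed $T_{re}$ through $n_{s}$ with the entropy matching of
Refs.~\cite{LL,DKW,Cook}, for six constant values of $w$ between $-1/3$ and
$1/4$. They reported the observed asymmetry at $n_{s}=0.9649\pm0.0042$, with
dark matter masses above $100$~MeV for $n=4$ and $100$~eV for $n=6$. Their
calculation uses the $w=0$ yield for every $w$, and their curves take the loop
factor $g^{2}/16\pi^{2}$ to be $1.2$ or $1.4$. A related link between
baryogenesis, dilution and $n_{s}$ appears for freeze-in models in
Ref.~\cite{Dalianis}.

Here we bound the AD yield for an arbitrary function $w(t)$ and count baryons
instead of entropy, so that $T_{re}$ drops out. Our tool is the rescaled
energy of Refs.~\cite{HIKY,ENT}, extended to histories in which it is not
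conserved. Section~\ref{sec2} defines the model, and Sec.~\ref{sec3} gives the
initial conditions left by D-term inflation. Section~\ref{sec4} contains the
main result, Eq.~(\ref{main}), the matching lower bounds, and the constraints
on inflation. Section~\ref{sec5} treats gravitino dark matter, and
Sec.~\ref{sec6} is a summary.

\section{The Affleck--Dine Field in the MSSM}
\label{sec2}

We take a flat direction lifted by $W=\Lambda\phi^{n}/n$, with
$\Lambda=\lambda/M^{n-3}$ and $n=4$ or $6$. As in Refs.~\cite{DRT,source},
its potential after inflation is
\begin{equation}
V=U-cH^{2}|\phi|^{2},\qquad
U=m^{2}|\phi|^{2}+\frac{2A\Lambda}{n}\re\phi^{n}+\Lambda^{2}|\phi|^{2n-2}.
\label{pot}
\end{equation}
Here $c>0$ is a constant, $m$ is the soft mass, and $A=|a_{m}|m_{3/2}$
satisfies $0\leq A\leq m$. We treat the field as classical and homogeneous
until its charge is fixed, so that
\begin{equation}
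\ddot\phi+3H\dot\phi+\partial V/\partial\phi^{*}=0 .
\label{eom}
\end{equation}
The baryon density is $n_{B}=2\beta\,\im(\phi^{*}\dot\phi)$, where
$\beta\leq1/3$ is the baryon number finally left per unit of AD charge. It
evolves as
\begin{equation}
\frac{d}{dt}(a^{3}n_{B})=2\beta A\Lambda\,a^{3}\,\im\phi^{n}.
\label{torque}
\end{equation}

Inflation ends at $t=0$, where we set $a=1$ and use the subscript $e$. We
assume $H_{e}\geq3m$. Let $q$ be the final value of $a^{3}n_{B}$, and let
\begin{equation}
\cN=\limsup_{t\to\infty}\frac{a^{3}}{m}\left(|\dot\phi|^{2}+m^{2}|\phi|^{2}\right)
\end{equation}
be the comoving number of particles plus antiparticles. Since
$2m|\phi||\dot\phi|\leq|\dot\phi|^{2}+m^{2}|\phi|^{2}$, we have
$|q|\leq\beta\cN$.

The following constants will be used throughout:
\begin{equation}
b=\frac3n,\quad w_{c}=1-\frac4n,\quad \epsilon_{c}=3-2b,\quad
\nu^{2}=c+b^{2},\quad \zeta^{2}=c+\frac94,\quad
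\phi_{m}=\left(\frac m\Lambda\right)^{\frac1{n-2}}.
\end{equation}
We describe the state of the field by the dimensionless quantities
\begin{equation}
x=\frac{\Lambda^{2}|\phi|^{2n-4}}{H^{2}},\qquad
u=b+\frac{\dot\phi}{H\phi},\qquad
\Delta=\nu^{2}-|u|^{2}-x .
\end{equation}
The initial condition needed below is $\Delta_{e}>0$.

\section{Dynamics of the inflaton and AD fields during inflation}
\label{sec3}

The one-loop potential of D-term inflation is
$V_{0}[1+\alpha\ln(\sigma^{2}/\sigma_{0}^{2})]$, with $\alpha$ of order
$g^{2}/16\pi^{2}$ \cite{Halyo,BD}. Its slow-roll parameters are
$\epsilon_{V}=2\alpha^{2}M_{p}^{2}/\sigma^{2}$ and
$\eta_{V}=-2\alpha M_{p}^{2}/\sigma^{2}$. The pivot scale $k$ leaves the
horizon $N_{k}=(\sigma_{k}^{2}-\sigma_{e}^{2})/4\alpha M_{p}^{2}$ e-folds
before the end of inflation. Using $1-n_{s}=6\epsilon_{V}-2\eta_{V}$ and the
scalar amplitude $A_{s}=2.1\times10^{-9}$, one finds
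\begin{equation}
N_{k}\leq\frac{1+3\alpha}{1-n_{s}},\qquad
H_{k}\simeq2\pi M_{p}\sqrt{\alpha A_{s}(1-n_{s})}.
\label{tilt}
\end{equation}
The loop expansion requires $\alpha\ll1$, so we drop the term $3\alpha$. For
$\alpha=10^{-4}$, or $g\sim0.1$, we have $H_{k}\simeq10^{12}$~GeV. Higher
orders in slow roll change $n_{s}$ by an amount of order $N_{k}^{-2}$.

The AD field has no Hubble-induced mass in this period. A large initial value
relaxes to the slow-roll solution $\dot\phi=-(n-1)xH\phi/3$ \cite{EM,KT}. On
this solution,
\begin{equation}
\frac{d(1/x)}{d\ln a}=\frac{(2n-4)(n-1)}{3},\qquad
\Delta=c+\frac{n-2}{n}\,x-\frac{(n-1)^{2}}{9}\,x^{2}.
\label{slow}
\end{equation}
Within a few e-folds $x<0.24$, and then $\Delta\geq c$. The condition
$\Delta_{e}>0$ is therefore automatic. It also holds in F-term inflation for a
field at rest at the minimum of Eq.~(\ref{pot}), where $x\simeq c/(n-1)$.

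\section{Reheating and the Baryon Yield}
\label{sec4}

\subsection{Reheating with an Arbitrary Equation of State}

Write $\epsilon=-\dot H/H^{2}=\frac32(1+w)$. We allow any piecewise continuous
$w(t)\geq-1$ for which $a\to\infty$ and $H\to0$. This includes reheating in
several stages, kination, moduli domination and thermal inflation.

For a constant $\ell$, define
\begin{equation}
\Pi_{\ell}=\dot\phi+\ell H\phi,\qquad
E_{\ell}=|\Pi_{\ell}|^{2}+U-(c+\ell^{2})H^{2}|\phi|^{2}
=|\dot\phi|^{2}+V+2\ell H\,\re(\phi^{*}\dot\phi).
\end{equation}
Let $DV=\re(\phi^{*}\partial V/\partial\phi^{*})$. Equation~(\ref{eom}) gives
\begin{equation}
\frac{d}{dt}\left(|\dot\phi|^{2}+V\right)=-6H|\dot\phi|^{2}-2cH\dot H|\phi|^{2},
\qquad
\left(\frac{d}{dt}+3H\right)\re(\phi^{*}\dot\phi)=|\dot\phi|^{2}-DV .
\end{equation}
Combining them yields the exact identity
\begin{equation}
\dot E_{\ell}+(6-2\ell)HE_{\ell}=H\left[(6-2\ell)U-2\ell DU\right]
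+2\left[\dot H+(3-2\ell)H^{2}\right]
\left[\ell\,\re(\phi^{*}\Pi_{\ell})-(c+\ell^{2})H|\phi|^{2}\right].
\label{id}
\end{equation}
The choice $\ell=b$ removes $|\phi|^{2n-2}$ from the first bracket, and
$\ell=3/2$ removes the mass term. These values correspond to the familiar
redshift laws $\phi\propto a^{-\ell}$ in the two potentials \cite{Turner}.

The history enters through the functions
\begin{equation}
h=a^{\epsilon_{c}}H,\qquad \mu=a^{\epsilon_{c}}m,\qquad
\bar h(t)=H_{e}+\int_{0}^{t}\dot h_{+}\,dt',
\end{equation}
where $\dot h_{\pm}=\max(\pm\dot h,0)$. Note that $h\leq\bar h$, and that $h$
grows exactly when $w<w_{c}$. Let $t_{1}$ be the first time at which
\begin{equation}
\mu=2\zeta\bar h ,
\label{t1}
\end{equation}
and put $a_{1}=a(t_{1})$. This time exists because $H\to0$ implies
$\bar h/\mu\to0$. It satisfies $H(t_{1})\leq m/2\zeta\leq m/3$. If
$w\leq w_{c}$ up to $t_{1}$, then $H(t_{1})=m/2\zeta$.

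Now fix $w_{0}$ with $-1<w_{0}\leq w_{c}$, and put
$\epsilon_{0}=\frac32(1+w_{0})$. As long as $w\geq w_{0}$, we have
$H\leq H_{e}a^{-\epsilon_{0}}$ and
$\dot h\leq(\epsilon_{c}-\epsilon_{0})Hh$. Hence
$\bar h\leq H_{e}a^{\epsilon_{c}-\epsilon_{0}}$, and
\begin{equation}
a_{1}\leq a_{*}\equiv\left(\frac{2\zeta H_{e}}{m}\right)^{1/\epsilon_{0}}
\qquad\text{if } w\geq w_{0}\text{ for } a\leq a_{*}.
\label{astar}
\end{equation}

\subsection{Upper Bound on the Yield}

Our main result is that, for every history, every $A\leq m$ and all initial
data with $\Delta_{e}>0$,
\begin{equation}
\boxed{\;|q|/\beta\;\leq\;\cN\;\leq\;16\,a_{1}^{3}\,m\,\phi_{m}^{2}\;}
\label{main}
\end{equation}
We derive it by using $E_{b}$ before $t_{1}$ and $E_{3/2}$ afterwards.

Rescale $\phi$ so that $\Lambda^{2}(1-A^{2}/n^{2}m^{2})=1$. Then
\begin{equation}
U=|m\phi+\eta\,\phi^{*\,n-1}|^{2}+|\phi|^{2n-2},\qquad
\eta^{2}=\frac{A^{2}}{n^{2}m^{2}-A^{2}}\leq\frac1{n^{2}-1}.
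\end{equation}
Minimizing $U/|\phi|^{2}$ gives
$U\geq m^{2}|\phi|^{2}/(1+\eta^{2})\geq\frac{15}{16}m^{2}|\phi|^{2}$.

\emph{Before $t_{1}$.} Put $\chi=a^{b}\phi$, $v=a^{3-b}\Pi_{b}$ and
$f=a^{3-b}(m\phi+\eta\phi^{*\,n-1})$. For $\ell=b$, the energy and the
identity (\ref{id}) become
\begin{align}
\cH&\equiv a^{6-2b}E_{b}=|v|^{2}+|f|^{2}+|\chi|^{2n-2}-\nu^{2}h^{2}|\chi|^{2},\\
\dot\cH&=2\dot\mu\,\re(\chi^{*}f)
+2\dot h\left[b\,\re(\chi^{*}v)-\nu^{2}h|\chi|^{2}\right].
\label{Hdot}
\end{align}
We compare $\cH$ with a barrier, defining
\begin{equation}
\Omega=\left(\nu+\frac b4\right)\bar h+\frac45\left[b(\bar h-h)+\mu\right],\qquad
X=\Omega^{\frac1{n-2}},\qquad
F=\cH-X^{2}(\Omega^{2}-\nu^{2}h^{2}).
\end{equation}
The function $\Omega$ exceeds $\nu h$, and
\begin{equation}
\dot\Omega=\left(\nu+\frac b4\right)\dot h_{+}+\frac45\left(b\dot h_{-}+\dot\mu\right)>0 .
\label{Odot}
\end{equation}
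At $t=0$, the condition $\Delta_{e}>0$ gives
$\Lambda|\phi|^{n-2}<\nu H_{e}$. Thus $|\phi|<X$ and
$\cH\leq X^{2}(m^{2}+\frac12m\nu H_{e})$. On the other hand,
$\Omega^{2}-\nu^{2}H_{e}^{2}\geq\frac85m\nu H_{e}$. Since
$\nu H_{e}\geq3m/2$, it follows that $F(0)<0$.

Set $z=|\chi|^{2}/X^{2}$. Whenever $F\leq0$,
\begin{equation}
|v|^{2}+|f|^{2}\leq X^{2}\left[\Omega^{2}(1-z^{n-1})-\nu^{2}h^{2}(1-z)\right].
\end{equation}
The right side is negative for $z>1$. Therefore $z\leq1$, and
\begin{equation}
|\chi||v|,\ |\chi||f|\leq G\,X^{2}\Omega,\qquad G=\sqrt{z-z^{n}}<0.77 .
\label{G}
\end{equation}
Because $(n-1)\Omega^{2}-\nu^{2}h^{2}\geq(n-2)\Omega^{2}$, the derivative of
$X^{2}(\Omega^{2}-\nu^{2}h^{2})$ is at least
$2X^{2}(\Omega\dot\Omega-\nu^{2}h\dot h)$. With Eq.~(\ref{Hdot}) we obtain
\begin{equation}
\frac{\dot F}{2X^{2}\Omega}\leq
G\left(\dot\mu+b\dot h_{-}\right)+\left[bG+\nu(1-z)\right]\dot h_{+}-\dot\Omega .
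\end{equation}
As $\nu>b$, the square bracket is at most $\nu+b(\sqrt z-z)\leq\nu+b/4$.
Comparison with Eq.~(\ref{Odot}) shows that $\dot F<0$ whenever $F\leq0$. So
$F$ stays negative, however often $w$ crosses $w_{c}$.

\emph{At $t_{1}$.} Since $\zeta^{2}=\nu^{2}+(\frac94-b^{2})$ and $b\leq3/4$,
the Cauchy-Schwarz inequality gives $\nu+\frac{21}{20}b\leq\frac65\zeta$.
Equation~(\ref{t1}) then implies $\Omega\leq\frac75\mu$. Define $\Phi$ by
$\Phi^{n-2}=\frac75m$. From $F<0$ and Eq.~(\ref{G}), we have
$E_{b}\leq\Phi^{2n-2}$ and
$\re(\phi^{*}\dot\phi)\leq|\phi||\Pi_{b}|\leq\frac45\Phi^{n}$. With
$\epsilon_{c}\leq2$ and $H\leq m/3$,
\begin{equation}
E_{3/2}=E_{b}+\epsilon_{c}H\,\re(\phi^{*}\dot\phi)
\leq\frac75\Phi^{2n-2}\leq\left(\frac75\right)^{4}m^{2+\frac2{n-2}} .
\end{equation}
Thus $\cE\equiv a^{3}E_{3/2}$ is at most
$\cE_{1}\equiv3.85\,a_{1}^{3}m^{2+2/(n-2)}$ at $t_{1}$.

\emph{After $t_{1}$.} Now $\zeta H\leq m/2$, and so
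\begin{equation}
\cE\geq a^{3}\left(|\Pi_{3/2}|^{2}+\omega^{2}|\phi|^{2}\right),\qquad
\omega^{2}=\tfrac{11}{16}m^{2}.
\label{coerc}
\end{equation}
With $y=|\phi|^{n-2}$, the first bracket of Eq.~(\ref{id}) involves
\begin{equation}
U-DU=-(n-2)\left[m\eta\,\re\phi^{n}+(1+\eta^{2})|\phi|^{2n-2}\right]
\leq(n-2)|\phi|^{2}\,y(m\eta-y).
\end{equation}
Equations~(\ref{id}) and (\ref{coerc}) therefore give
\begin{equation}
\frac{\dot\cE}{\cE}\leq|\dot H|\left(\frac{3}{2\omega}+\frac{2\zeta^{2}H}{\omega^{2}}\right)
+\frac{3(n-2)H}{\omega^{2}}\min\left(\frac{m^{2}\eta^{2}}4,\,m\eta y\right).
\label{late}
\end{equation}
Since $H$ is monotonic, the integral of the first term is at most
$2/\sqrt{11}+4/11<0.97$. As long as $\cE\leq4\cE_{1}$, Eq.~(\ref{coerc}) gives
\begin{equation}
y\leq\bar y\equiv m\left(23\,a_{1}^{3}/a^{3}\right)^{\frac{n-2}2}.
\label{ybar}
\end{equation}
Using $3(n-2)H\,dt=-2\,d\bar y/\bar y$, the integral of the second term is
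then at most
\begin{equation}
\frac{8\eta^{2}}{11}\left[1+\ln\frac{4\cdot23^{(n-2)/2}}{\eta}\right].
\end{equation}
This increases with $\eta$, and is below $0.34$ for $n=4$ and $0.22$ for
$n=6$. Because $0.97+0.34<\ln4$, the value $4\cE_{1}$ is never reached.

At late times $H$ and $\phi$ tend to zero, so
$\cN=\limsup\cE/m\leq4\cE_{1}/m$. Undoing the rescaling turns $m^{2/(n-2)}$
into at most $\sqrt{16/15}\,\phi_{m}^{2}$. As
$4\times3.85\times\sqrt{16/15}<16$, this establishes Eq.~(\ref{main}).

\subsection{Lower Bounds on the Yield}

For $A=0$, a field with no initial rotation stays on a line,
$\phi=\varphi(t)e^{i\theta}$ with $\varphi$ real. To first order in $A$,
Eq.~(\ref{torque}) gives
\begin{equation}
q=2\beta A\sin(n\theta)\,I,\qquad I=\Lambda\int a^{3}\varphi^{n}\,dt .
\label{lin}
\end{equation}
Since $n$ is even, any time interval supplies a lower bound on $I$, whatever
happens outside it.

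\emph{A monotonicity formula.} Set $\Lambda=1$, $\chi=a^{b}\varphi$ and
$K=\chi^{2}\Delta$. Then $-h^{2}K$ is $\cH$ without its soft terms. We use
Eq.~(\ref{Hdot}) with $f=0$ and add the work done by the mass term:
\begin{equation}
\dot K=2\chi^{2}\left[\frac{\dot h}{h}\left(u^{2}-bu+x\right)+\frac{m^{2}u}{H}\right].
\label{Kdot}
\end{equation}
Let $\gamma=1-\sqrt c/\nu$, so that $\gamma(2-\gamma)\nu^{2}=b^{2}$. This
value completes a square:
\begin{equation}
\frac{d}{dt}\left(h^{\gamma}K\right)=h^{\gamma}\chi^{2}
\left\{(2-\gamma)\frac{\dot h}{h}\left[\left(u-\frac{b}{2-\gamma}\right)^{2}+x\right]
+\frac{2m^{2}u}{H}\right\}.
\label{mono}
\end{equation}
For $m=0$, the quantity $h^{\gamma}K$ cannot decrease in any history with
$w(t)\leq w_{c}$, and the field never reaches the origin. This extends the
constant-$w$ argument of Refs.~\cite{HIKY,ENT}.

Now keep $m$, and assume $w_{0}\leq w\leq w_{c}$ while $H\geq m$. Because
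$d(1/H)/dt=\epsilon\leq2$ and $H_{e}\geq3m$, this period contains
$0\leq t\leq\tau\equiv1/3m$. On that interval $h$ is non-decreasing and
$a^{\epsilon_{0}}\leq H_{e}/m$, so
\begin{equation}
h/H_{e}\leq R\equiv(H_{e}/m)^{\epsilon_{c}/\epsilon_{0}-1}.
\end{equation}
Put $J=\int_{0}^{\tau}\chi^{2}dt$. While $K>0$ we have $|u|<\nu$, and
integrating Eq.~(\ref{mono}) gives
\begin{equation}
\nu^{2}\chi^{2}\geq K\geq K_{e}R^{-\gamma}-2\nu mJ .
\end{equation}
If $K$ stays positive up to $\tau$, a second integration gives
$J/\tau\geq K_{e}R^{-\gamma}/(\nu^{2}+2\nu/3)$. If $K$ vanishes earlier, then
$J\geq K_{e}R^{-\gamma}/2\nu m$, which is stronger. Jensen's inequality gives
$I\geq\tau(J/\tau)^{n/2}$. Restoring $\Lambda$, we find
\begin{equation}
I\geq\frac{\Lambda\varphi_{e}^{n}}{3m}\,\Gamma^{n/2},\qquad
\Gamma=\frac{\Delta_{e}R^{-\gamma}}{\nu^{2}+2\nu/3}.
\label{lower}
\end{equation}
Only the size of the mass term was used. Hence Eq.~(\ref{lower}) also holds
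with thermal or gauge-mediated potentials that depend on $|\phi|$, provided
$m$ is chosen so that the resulting effective mass obeys
$|m_{\rm eff}^{2}(t)|\leq mH$ for $t\leq\tau$.

\emph{Optimality.} Suppose that $-1/3\leq w(t)\leq w_{1}<w_{c}$ for
$t\leq t_{1}$, and that $H_{e}\gg m$. We show that the $A=0$ solution obeys
\begin{equation}
\cN\geq C\,a_{1}^{3}m\phi_{m}^{2},\qquad I\geq C\,a_{1}^{3}\phi_{m}^{2},
\label{opt}
\end{equation}
where $C>0$ depends only on $n$, $c$, $w_{1}$ and $x_{e}$.

Let $\delta=\epsilon_{c}-\epsilon\geq\delta_{1}\equiv\frac32(w_{c}-w_{1})$ and
$\kappa=\min[c,\delta_{1}(\nu-b)/2]$. Define $t_{2}<t_{1}$ by
$m^{2}/H^{2}=\kappa/2$. For $t\leq t_{2}$, Eq.~(\ref{Kdot}) gives
$\dot K\geq2\nu H\chi^{2}[\delta_{1}(\nu-b)-\kappa/2]>0$ wherever $\Delta=0$.
So $\Delta$ stays positive and $|u|<\nu$. With a prime for $d/d\ln a$,
\begin{equation}
u'=\nu^{2}-u^{2}+\delta(b-u)-(n-1)x-\frac{m^{2}}{H^{2}},\qquad
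(\ln x)'=(2n-4)(u-b)+2\epsilon .
\end{equation}
For $-\nu\leq u\leq b$, the first three terms of $u'$ are at least
\begin{equation}
(b-u)\left(u+\nu+\frac{\delta_{1}}2\right)
+\left[(\nu+u)(\nu-b)+\frac{\delta_{1}}2(b-u)\right].
\end{equation}
The square bracket is linear in $u$ and at least $\kappa$ at both endpoints.
Hence $x\,[\min(u,b)+\nu+\delta_{1}/2]^{2n-4}$ cannot decrease while
$x\leq\kappa/(2n-2)$. It follows that, up to $t_{2}$,
\begin{equation}
x\geq\min\left(x_{e},\frac{\kappa}{2n-2}\right)
\left[1+\frac{2(\nu+b)}{\delta_{1}}\right]^{-(2n-4)} .
\end{equation}
Since $\epsilon\geq1$, the ratio $a_{1}/a(t_{2})$ is at most the constant
$H(t_{2})/H(t_{1})$. Integrating Eq.~(\ref{lin}) up to $t_{2}$ now gives the
bound on $I$.

The interval from $t_{2}$ to $t_{1}$ lasts at most $2\zeta/m$. On it,
$|\chi|\leq X$ makes Eq.~(\ref{eom}) a linear equation whose coefficients are
bounded in units of $m$. So $\dot\varphi^{2}+m^{2}\varphi^{2}$ falls by at
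most a constant factor. After $t_{1}$, Eq.~(\ref{id}) bounds $-\dot\cE/\cE$ by
the first term of Eq.~(\ref{late}) plus $3(n-2)H\bar y^{2}/\omega^{2}$. Both
have bounded integrals, which gives the bound on $\cN$.

Thus Eq.~(\ref{main}) is optimal up to a constant for each of these histories.
For the critical history $w=w_{c}$ we may take $R=1$, and Eq.~(\ref{lower})
gives the same scaling of $I$.

\subsection{Observational Constraints on Inflation}

With $\Omega_{b}h^{2}=0.0224$ \cite{PlanckVI} and
$k/a_{0}=0.05\,{\rm Mpc}^{-1}$, the comoving volume $k^{-3}$ contains
$B_{k}=5.9\times10^{70}$ baryons. Since $k=e^{-N_{k}}H_{k}$ in our
normalization, baryon conservation gives
\begin{equation}
B_{k}=|q|\,e^{3N_{k}}/H_{k}^{3}.
\label{count}
\end{equation}
Entropy production does not affect this relation. Combining it with
Eqs.~(\ref{astar}) and (\ref{main}), and using $H_{e}\leq H_{k}$, we obtain
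\begin{equation}
N_{k}\geq N_{-}\equiv\frac13\ln\frac{B_{k}H_{k}^{3}}{16\beta m\phi_{m}^{2}}
-\frac{2}{3(1+w_{0})}\ln\frac{2\zeta H_{k}}{m}.
\label{floor}
\end{equation}
For D-term inflation, Eq.~(\ref{tilt}) then gives $n_{s}\geq1-1/N_{-}$.

\begin{table}[b]
\caption{Lower bounds for histories with $w\geq w_{0}$ during the first
$\ln a_{*}$ e-folds after inflation. We take $H_{k}=10^{12}$~GeV, $m=1$~TeV,
$M=M_{p}=2.4\times10^{18}$~GeV, $\lambda=c=1$ and $\beta=1/3$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$w_{0}$ & $\ln a_{*}$ & $N_{-}$ ($n=4$) & least $n_{s}$ ($n=4$)
& $N_{-}$ ($n=6$) & least $n_{s}$ ($n=6$)\\ \hline
$0$ & 14.7 & 48.0 & 0.979 & 42.1 & 0.976\\
$-1/6$ & 17.6 & 45.1 & 0.978 & 39.2 & 0.974\\
$-1/4$ & 19.6 & 43.1 & 0.977 & 37.2 & 0.973\\
$-1/3$ & 22.0 & 40.7 & 0.975 & 34.8 & 0.971
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates these bounds for a reference set of parameters. Its
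first row covers any mixture of matter and radiation, which is what the
oscillating fields of D-term inflation produce \cite{KMR}. For that row,
\begin{equation}
N_{-}=\begin{cases}
48.0+\frac13\ln\dfrac{H_{k}}{10^{12}\,{\rm GeV}}+\frac13\ln\dfrac{\lambda M_{p}}{M}, & n=4,\\[2ex]
42.1+\frac13\ln\dfrac{H_{k}}{10^{12}\,{\rm GeV}}
+\frac16\ln\left(\dfrac{m}{\rm TeV}\dfrac{\lambda M_{p}^{3}}{M^{3}}\right), & n=6.
\end{cases}
\end{equation}
A late period of thermal inflation cannot push $N_{k}$ lower without leaving
too few baryons. The last row covers every decelerating history, and there
$H_{k}$ cancels from Eq.~(\ref{floor}).

The value $n_{s}=0.9649$ used in Ref.~\cite{source} requires $N_{k}\leq28.5$.
For the reference parameters, every decelerating history then underproduces
baryons by a factor of more than $10^{15}$ for $n=4$ and $10^{8}$ for $n=6$.
The agreement reported there does not carry over to perturbative coupling.

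Recent data give $n_{s}=0.9682\pm0.0032$ from the cosmic microwave background
(CMB), and $0.9728\pm0.0029$ when DESI is added \cite{Balkenhol}. For
$w_{0}=0$, the $n=4$ bound lies $3.4\sigma$ and $2.2\sigma$ above these
values. The $n=6$ bound lies $2.5\sigma$ and $1.2\sigma$ above them.

Isocurvature bounds $N_{k}$ from the other side. A light phase has the
spectrum $\cP_{\theta}=H_{k}^{2}/8\pi^{2}\varphi_{k}^{2}$. By
Eq.~(\ref{lin}), its fluctuation changes the baryon number by
\begin{equation}
\delta q/q=n\cot(n\theta)\,\delta\theta-\tfrac12n^{2}\delta\theta^{2}+\dots
\end{equation}
For a Gaussian, nearly scale-invariant field observed in a region of size $L$,
the spectrum of $\delta\theta^{2}$ is $4\cP_{\theta}^{2}\ln(kL)$ \cite{BL}.
Here $\ln(kL)>1$. Radial fluctuations are independent and only add power. With
$p=n^{2}\cP_{\theta}\ll1$, the baryon isocurvature spectrum therefore
satisfies
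\begin{equation}
\cP_{S}\geq p\cot^{2}(n\theta)+p^{2}\geq p^{2}/\sin^{2}(n\theta).
\end{equation}
Consequently,
\begin{equation}
\frac{p}{|\sin n\theta|}\leq\Theta\,\cP_{S},\qquad
\Theta=\min\left(\frac{|\sin n\theta|}{\cos^{2}n\theta},\ \cP_{S}^{-1/2}\right).
\end{equation}
The first entry is the angular factor of Ref.~\cite{KKT}. The second limits
what can be gained by tuning the phase. Equations~(\ref{lin}), (\ref{lower})
and (\ref{count}) now give, to leading order in $A$,
\begin{equation}
N_{k}\leq N_{+}+\frac13\ln\frac{m\Theta}{A},\qquad
e^{3N_{+}}=\frac{12\pi^{2}B_{k}\cP_{S}}{n^{2}\beta\,\Xi\,\Gamma^{n/2}},\qquad
\Xi=\frac{\Lambda\varphi_{e}^{n}}{H_{k}\varphi_{k}^{2}} .
\label{ceiling}
\end{equation}
This holds if $w_{0}\leq w\leq w_{c}$ while $H\geq m$, with any later history.

For $H_{e}\simeq H_{k}$ one has $\Xi=\sqrt{x_{e}}\,(x_{e}/x_{k})^{1/(n-2)}$,
which Eq.~(\ref{slow}) fixes in terms of the duration of slow roll. Thus
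$N_{+}$ contains neither $T_{re}$ nor the cutoff $M$, and it depends on the
inflation scale only through $R^{\gamma}$.

Planck limits an uncorrelated, scale-invariant dark matter isocurvature
fraction to $0.038$ \cite{PlanckX}. For baryons this means
$\cP_{S}<2.4\times10^{-9}$. Take $\Delta_{e}=c=1$, and let the AD field roll
for 50 e-folds before horizon exit and about 100 in all. For the reference
parameters and $w_{0}=0$, we find $N_{+}=50.4$ for $n=4$ and $51.1$ for $n=6$.
For $w_{0}=-1/3$ the values are $51.8$ and $52.6$. Tuning $\theta$ adds at
most $3.3$ e-folds.

For strictly matter-like reheating the estimate of Ref.~\cite{KKT} is
numerically tighter, but Eq.~(\ref{ceiling}) survives changes of the history.
For example, a stiff era is one way to raise $N_{k}$ and $n_{s}$ in plateau
models \cite{DelGrosso}. If that era starts after $H=m$, and $\Xi$ and
$\Gamma$ are at least as large as above, then $N_{k}=60$ requires
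$A/m\lesssim2\times10^{-10}\,\Theta$.

\section{Q-Balls and Gravitino Dark Matter}
\label{sec5}

Suppose that the condensate fragments into unstable Q-balls after its charge
is fixed. Let $f_{3/2}$ be the number of gravitinos finally produced per
quantum of the condensate. The counting of Refs.~\cite{EMB,source}, with one
NSP per squark, corresponds to $f_{3/2}=1$. NSP annihilation and the process
$\phi\phi\to qq$ reduce this number \cite{KKY}.

If these gravitinos are the dark matter, their mass in the volume $k^{-3}$ is
\begin{equation}
m_{3/2}f_{3/2}\,\cN\,\frac{e^{3N_{k}}}{H_{k}^{3}}
=\frac{\Omega_{c}}{\Omega_{b}}\,m_{N}B_{k},
\end{equation}
where $m_{N}$ is the nucleon mass and $\Omega_{c}/\Omega_{b}=5.36$.
Equation~(\ref{main}) counts antiparticles as well as particles, so it applies
however eccentric the orbit is and whether or not anti-Q-balls form. With
Eq.~(\ref{tilt}), it gives
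\begin{equation}
m_{3/2}\geq1.68\,{\rm GeV}\ \frac{3\beta}{f_{3/2}}\,
\exp\left[3N_{-}-\frac{3}{1-n_{s}}\right].
\label{mass}
\end{equation}
For $f_{3/2}\leq1$ we may set $f_{3/2}=1$ in this bound. It then needs no
information on the Q-ball charge, the decay temperature or the NSP cross
section. The prefactor is the familiar mass for three gravitinos per baryon,
and the bound reaches it when $n_{s}$ takes its least allowed value.

For the reference parameters, the consequences are as follows.
\begin{itemize}
\item In the band $n_{s}=0.9649\pm0.0042$, where Ref.~\cite{source} quotes its
mass limits, no decelerating history works for any gravitino mass.
\item At the $2\sigma$ CMB limit $n_{s}\leq0.9746$, the case $n=6$ needs an
early period with $w\lesssim-0.15$. If the expansion decelerates, then
$m_{3/2}\gtrsim1$~keV.
\item At the $2\sigma$ limit with DESI, $n_{s}\leq0.9786$, and with $w_{0}=0$,
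the case $n=4$ falls just outside. The case $n=6$ needs
$m_{3/2}\gtrsim1$~keV.
\end{itemize}
These masses are orders of magnitude, because Eq.~(\ref{mass}) depends
exponentially on $n_{s}$ and on the slow-roll corrections to it.

Finally, since $A=|a_{m}|m_{3/2}$, Eq.~(\ref{ceiling}) is an upper bound on
the same mass:
\begin{equation}
m_{3/2}\leq\frac{m\,\Theta}{|a_{m}|}\,e^{-3(N_{k}-N_{+})}.
\end{equation}
It does not depend on how the dark matter is produced.

\section{Conclusion}
\label{sec6}

We have shown that the comoving charge and particle number of an AD condensate
obey Eq.~(\ref{main}) in every expansion history allowed by the null energy
condition. The history enters through the single number $a_{1}$. The bound is
optimal up to a constant for decelerating histories that stay strictly below
$w=1-4/n$ until the field oscillates.

Counting baryons turns this into lower bounds on the number of e-folds, on the
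spectral index of D-term inflation, and on the gravitino mass. The
monotonicity formula (\ref{mono}) and the isocurvature limit give an upper
bound on the number of e-folds. None of these bounds involves the reheating
temperature.

The upper bound on the yield assumes the potential (\ref{pot}), with constant
$c$ and $m$, and a homogeneous field. It does not cover thermal potentials,
the flattening of the potential above the messenger scale in gauge mediation,
or fragmentation before the charge is fixed. The lower bounds on the charge
are of first order in $A$ and need $w\leq1-4/n$ at early times. We have not
addressed the cosmic strings of minimal D-term inflation, which constrain that
model separately. The constant 16 is not the best possible, but reducing it
twentyfold would move $N_{-}$ by only one e-fold.

\end{document}
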